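# The conformal volume of tori beyond the Montiel–Ros range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant computed the Li–Yau conformal volume of the torus of modulus $\tau$ for $|\tau-\frac12|\le\frac32$, proving a conjecture of Montiel and Ros. We compute it for $\frac32<|\tau-\frac12|\le\frac{\sqrt{13}}2$, where a different formula holds, and we show that the minimizer is unique up to Möbius transformations. For all remaining classes we prove new lower bounds. In particular, Bryant's range is exactly the range in which the Montiel–Ros formula holds, and every torus has conformal volume greater than $4.3\pi$.

## 1. Known and new results

Let $\tau=x+iy$ with $0\le x\le\frac12$, $y>0$ and $|\tau|\ge1$. Let $T_\tau$ be $(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(s,t)$ and the conformal class of $|ds+\tau\,dt|^2$. Every conformal torus has this form. Put
$$Y=y^2+x^2-x=|\tau-\tfrac12|^2-\tfrac14 .$$

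A *branched conformal immersion* $f:T_\tau\to S^n$ is a smooth weakly conformal map that is an immersion outside a finite set. Following Li and Yau [LY], let $V_c(f)$ be the supremum of the areas of its Möbius images:
$$V_c(f)=\sup_{|a|<1}\int\frac{1-|a|^2}{(1-a\cdot f)^2}\,dA_f .\tag{1}$$
The conformal volume $V_c(T_\tau)$ is the infimum of $V_c(f)$ over all $f$ and $n$. The inclusion $S^n\subset S^{n+1}$ does not change (1), so we assume $n\ge5$. The basic example is
$$f_\tau=(Y+1)^{-1/2}\big(\sqrt Y e^{it},\ \sqrt{1-x}\,e^{is},\ \sqrt x\,e^{i(s+t)}\big).$$

### Previous results

**(A)** Montiel and Ros [MR, Proposition 5], and independently Bryant [B, Theorem 1], proved the following. If $\int f\,ds\,dt=0$, then $f$ has area at least $4\pi^2y/(Y+1)$, with equality only if $f$ is congruent to $f_\tau$. Hence
$$V_c(T_\tau)\ge\frac{4\pi^2y}{Y+1}.\tag{2}$$

**(B)** Montiel and Ros proved equality in (2) for $x=0$, $y^2\le5/3$. Bryant [B, Theorem 2] proved it whenever $Y\le2$.

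**(C)** For $Y>2$, Bryant [B, Remark 5 and Appendix B] computed
$$V_c(f_\tau)=\frac{8\pi^2y\sqrt{Y+1}}{3\sqrt3\,Y}.$$
This is an upper bound for $V_c(T_\tau)$. It tends to $8\pi^2/(3\sqrt3)\approx4.84\pi$ as $y\to\infty$.

**(D)** Li and Yau proved $V_c\ge\Lambda_1/2$, where $\Lambda_1$ is the supremum of $\lambda_1\cdot\mathrm{Area}$ in the conformal class. On tori $\Lambda_1>8\pi$ [P], and the maximizers have recently been identified [M]. However, $\Lambda_1/2\to4\pi$ as $y\to\infty$ [G].

To my knowledge, $V_c(T_\tau)$ was not known for any $\tau$ with $Y>2$; see the recent account in [NW, §1].

### New results

**Theorem 1.** *Let $2<Y\le3$, that is, $\frac32<|\tau-\frac12|\le\frac{\sqrt{13}}2$. Then*
$$V_c(T_\tau)=\frac{8\pi^2y\sqrt{y^2+x^2-x+1}}{3\sqrt3\,(y^2+x^2-x)} .$$
*The infimum is attained exactly by the Möbius images of $f_\tau$.*

For rectangular tori, this extends the range of known values from $y\le\sqrt2$ to $y\le\sqrt3$.

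**Theorem 2.**

(a) *If $Y>3$, then $V_c(T_\tau)\ge 4.88\,\pi^2y/(Y+1.8)$.*

(b) *For every $\tau$, $V_c(T_\tau)>4.3\pi$.*

**Corollary.** *Equality holds in (2) if and only if $|\tau-\frac12|\le\frac32$.*

The corollary follows from (B), because $2(Y+1)^{3/2}>3\sqrt3\,Y$ for $Y>2$, and $4.88(Y+1)>4(Y+1.8)$ for $Y>3$. I do not know whether the formula of Theorem 1 holds for $Y>3$.

When $Y>2$, the area on the Möbius orbit of $f_\tau$ is largest along a circle of parameters $a$, away from the balanced position. We therefore average (1) over a circle, whose centre and plane are chosen by an extension of Hersch's balancing argument [H]. This leads to a weighted energy inequality, proved in §§2–4. Theorem 2(b) is proved in §5 by looking at the torus from its thinnest neck.

Two of our devices also appear in Ni and Wang's work on the Willmore conjecture [NW]: the second Fourier coefficient of a constraint (§3), and averages along parallel circles (§5).

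## 2. Reduction to a weighted energy

In §§2–4 we assume $Y>2$. We write $\langle\cdot\rangle$ for the mean over the torus and $\|\cdot\|$ for the corresponding $L^2$ norm. Put $k=\min(Y,3)$ and
$$r=\frac k{k+1},\qquad b=1-\frac2k,\qquad \Gamma=1+\gamma=\frac{k^2}{k+2},\qquad \Lambda=1+\frac\Gamma k,$$
$$L=\frac{3b}{2+b},\qquad\lambda=1-\mu=\sqrt{1-L^2},\qquad c=\tfrac{13}{15}L^2 .$$
By monotonicity in $k\in(2,3]$,
$$r\le\tfrac34,\quad b\le\tfrac13,\quad 0<\gamma\le0.8,\quad\Lambda\le1.6,\quad L\le\tfrac37,\quad\mu<0.0965,\quad c<0.16,\quad \Gamma^2\le1.08k .$$
The ratio $L^2/\gamma=9(k^2-4)/\big((3k-2)^2(k+1)\big)$ is also increasing on $(2,3]$, and $L^2\le b$. Hence
$$L^2\le0.23\gamma,\qquad c\le0.2\gamma,\qquad\Gamma\lambda^2\ge1,\qquad k\lambda^2\ge2 .$$

Let $G$ be a Möbius image of $f$, and let $E\subset\mathbb R^{n+1}$ be a 2-plane. Define
$$X=|\pi_EG|^2,\qquad\varphi=\Big(\frac{1-br}{1-bX}\Big)^{3/2},\qquad\psi=\sqrt{\varphi/r},\qquad W=\psi G,\qquad I=\langle\psi^2|G_s|^2\rangle .$$
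The area form of $G$ is $y|G_s|^2ds\,dt$. The mean of $(1-a\cdot G)^{-2}$ over the circle $\{a\in E:|a|^2=b\}$ is $(1-bX)^{-3/2}$. So (1) gives
$$V_c(f)\ge\frac{8\pi^2y\sqrt{k+1}}{3\sqrt3}\,I.\tag{3}$$

**Lemma 3.** *One can choose $G$ and $E$ so that $\langle W\rangle=0$ and $\langle W\cos t\rangle,\langle W\sin t\rangle\in E$.*

*Proof.* For $|a|<1$, take $G=a+(1-|a|^2)(f+a)/|f+a|^2$. Consider
$$(a,E)\mapsto\big(\langle W\rangle,\ \pi_{E^\perp}\langle W\cos t\rangle,\ \pi_{E^\perp}\langle W\sin t\rangle\big).$$
This is a section of the bundle $\mathbb R^{n+1}\oplus E^\perp\oplus E^\perp$ over $B^{n+1}\times\mathrm{Gr}_2(\mathbb R^{n+1})$. The rank equals the dimension of the base.

The fibres of $f$ are countable. By dominated convergence, the section extends continuously to $|a|=1$, where its first component is a positive multiple of $a$. Hence the linear homotopy to the section $(a,\pi_{E^\perp}e_1,\pi_{E^\perp}e_2)$ has no zeros on the boundary. The latter section has exactly one zero, which is transverse. By invariance of the number of zeros modulo 2, the original section has a zero. ∎

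Fix such $G$ and $E$, and put
$$\eta=\Lambda-(Y+\Gamma)I .$$

**Proposition 4.** *Suppose $\eta\ge0$. If $Y\le3$, then $\eta=0$ and $X\equiv r$. If $Y>3$, then $\eta\le0.013$.*

*Proof of Theorems 1 and 2(a), assuming Proposition 4.* If $Y\le3$, the proposition gives $I\ge\Lambda/(Y+\Gamma)=1/Y$. With (3) and (C), this proves the formula in Theorem 1.

If $f$ attains this value, then $I=1/Y$ and $X\equiv r$. So $\psi$ is constant, $\langle G\rangle=0$, and $G$ has area $4\pi^2yrI=4\pi^2y/(Y+1)$. By (A), $G$ is congruent to $f_\tau$.

If $Y>3$, then $I\ge1.587/(Y+1.8)$, and (3) gives Theorem 2(a). ∎

Until the end of §4 we assume $\eta\ge0$. Since $Y\ge k$, this implies $I\le1/k$.

Write $W=(w,U)\in E\oplus E^\perp$, and identify $E$ isometrically with $\mathbb C$. Put $\rho=|w|=\psi\sqrt X$. This is a strictly increasing function of $X$, equal to $1$ at $X=r$. Put $\partial=\partial_t-\frac12\partial_s$ and
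$$q(F)=|F_t|^2-F_s\cdot F_t+\Gamma|F_s|^2=|\partial F|^2+(\Gamma-\tfrac14)|F_s|^2 .$$
Conformality gives $q(G)=(Y+\Gamma)|G_s|^2$.

**Lemma 5.** *Let $\delta=\Lambda(1+\frac12\varphi-\frac32\varphi^{1/3})$. Then*
$$\rho^2+\Gamma|U|^2=\Lambda-\delta,\tag{4}$$
*and the following hold.*

1. $\rho^2\le1.591$, so $\rho\le1.262$.
2. $0\le\delta\le0.0412$ and $\delta\le0.021+0.06(1-\varphi)$.
3. $\psi$ is an $L$-Lipschitz function of $\rho$, and $\delta\le c(\rho-1)^2$.
4. $q(\psi)\le\frac3{32}\psi^2q(G)$.

*Proof.* Identity (4) follows from $\Gamma-\gamma X=r\Lambda(\frac32\varphi^{-2/3}-\frac12)$.

We have
$$(3/4)^{3/2}\le\varphi\le(3r/2)^{3/2}\le(9/8)^{3/2}.$$
This gives $\rho^2\le(3/2)^{3/2}\sqrt r$, which is item 1. The function $\delta$ is convex in $\varphi$, with minimum $0$ at $\varphi=1$. So item 2 follows by checking the endpoints $(3/4)^{3/2}$ and $(9/8)^{3/2}$.

Next, $d\psi/d\rho=3b\sqrt X/(2+bX)\in[0,L]$. The second derivative of $\delta$ with respect to $\sqrt\varphi=\sqrt r\,\psi$ is $\Lambda(1+\frac13\varphi^{-2/3})\le\frac{13}9\Lambda$. Therefore
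$$\delta\le\tfrac{13}{18}\Lambda rL^2(\rho-1)^2\le c(\rho-1)^2 .$$

Finally, regarding $\psi$ as a function on $S^n$,
$$|\nabla\log\psi|^2=\frac{9b^2X(1-X)}{4(1-bX)^2}\le\frac{9b^2}{16(1-b)}\le\frac3{32}.\qquad∎$$

For $\xi=(m,j)\in\mathbb Z^2$, let $\hat F(\xi)$ be the coefficient of $e^{i(ms+jt)}$. Put
$$\nu=j-\tfrac m2,\qquad Q=m^2-mj+j^2=\nu^2+\tfrac34m^2,\qquad q_\xi=Q+\gamma m^2 .$$
Then $\langle q(F)\rangle=\sum q_\xi|\hat F(\xi)|^2$. We have $Q=1$ at $\pm(0,1),\pm(1,0),\pm(1,1)$, and $Q\ge3$ at every other $\xi\ne0$.

By Lemma 3, the coefficients $\hat w(0)$, $\hat U(0)$ and $\hat U(0,\pm1)$ vanish. So every term in the sums
$$D_w=\sum(q_\xi-1)|\hat w(\xi)|^2,\qquad D_U=\sum(q_\xi-\Gamma)|\hat U(\xi)|^2$$
is nonnegative. If $U^0$ is the mean of $U$ in the variable $s$, then $2.2\|U^0\|^2\le D_U$.

Since $|G|=1$, we have $q(W)=\psi^2q(G)+q(\psi)$. Subtracting (4) and averaging gives
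$$D_w+D_U+\eta=\langle q(\psi)\rangle+\langle\delta\rangle.\tag{5}$$
In the same way,
$$\|w_s\|^2-\|\psi_s\|^2+\|U_s\|^2=I\le1/k.\tag{6}$$

Lemma 5 gives $\langle q(\psi)\rangle\le\frac3{32}\Lambda\le0.15$, so $D_U\le0.1912$. Since $|\psi_s|\le|w_s|$, (6) gives $\|U\|^2\le1/k+\|U^0\|^2$. By (4), $\varphi/r=\Lambda-\delta-\gamma|U|^2$. Hence
$$1-\langle\varphi\rangle\le r\big(\langle\delta\rangle+\gamma\|U^0\|^2\big)\le0.0831 .$$
Using Lemma 5(2) and (5) again, we get
$$\langle\delta\rangle\le0.026,\qquad D_w+D_U\le0.176.\tag{7}$$
Put $\delta_2=|\hat\delta(0,2)|$. Since $\delta\ge0$,
$$\delta_2\le\langle\delta\rangle,\qquad\delta_2\le\pi^{-1}\max\delta\le0.0132.\tag{8}$$

## 3. A Fourier estimate

The main difficulty is the mode $e^{-it}$ of $w$. It deforms the circle $e^{it}$ into an ellipse and contributes nothing to $D_w$. We control it through (4).

Call a function $d$ on $\mathbb Z^2\setminus\{(0,\pm1)\}$ *admissible* if
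$$d(\xi)\ge\tfrac14\gamma m^2\ \text{ for all }\xi,\qquad d(\xi)\ge1.4\ \text{ if }Q\ne1,\qquad d(0,\pm3)\ge5.6 .$$

**Lemma 6.** *Let $d$ be admissible. Let $v$ be a complex Lipschitz function with $|v|=\rho$ and*
$$\lambda^2\|v_s\|^2+\|U_s\|^2\le1/k.\tag{9}$$
*Put $A=|\hat v(0,1)|$, $B=|\hat v(0,-1)|$, and*
$$P=D_U+\sum_{\xi\ne(0,\pm1)}d(\xi)|\hat v(\xi)|^2,\qquad N=\Gamma\|U^0\|^2+\sum_{j\ne\pm1}|\hat v(0,j)|^2 .$$
*Then $N\le0.82P$ and*
$$A^2+B^2+N\ge1-\langle\delta\rangle\ge0.974.\tag{10}$$
*Moreover, for $0<\varepsilon\le0.4$,*
$$2AB+N\le2\delta_2+\varepsilon\Big(0.72+\frac{A^2+B^2}{4.8}\Big)+\frac P\varepsilon.\tag{11}$$

*Proof.* The bound on $N$ holds because $\Gamma/2.2$ and $1/1.4$ are less than $0.82$.

By (9) and $\Gamma\lambda^2\ge1$, the modes with $m\ne0$ contribute at most $\Gamma/k$ to the mean of the left side of (4). This gives (10).

The coefficient of $e^{2it}$ in (4) gives
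$$2AB\le2\delta_2+2\sum_{\xi\ne(0,-1)}|\hat v(\xi)||\hat v(\xi')|+2\Gamma\sum_\xi|\hat U(\xi)||\hat U(\xi')|,\qquad\xi'=\xi+(0,2).$$
Regard the pairs $\{\xi,\xi'\}$ as edges. They split $\mathbb Z^2$ into doubly infinite paths.

*Paths with $m\ne0$.* Root each path at a vertex minimizing $|\nu|$. Every other vertex has $|\nu|\ge1$, and hence $Q\ne1$. On each edge use
$$2\alpha\beta\le\varepsilon\alpha^2/d_*+d_*\beta^2/\varepsilon .$$
Here $\beta$ is the modulus of the coefficient at the child, and $d_*$ is its weight in $P$. The number $\alpha$ is the modulus of the coefficient at the parent, multiplied by $\Gamma$ in the case of $U$.

For $v$, the sum of $1/d_*$ over the children of any vertex is at most $2/1.4$. For $U$, it is at most $2/3$:

- If $|m|=1$, the children of the root have weights $2$ and $6$. Every other vertex has one child, of weight at least $12$.
- If $|m|\ge2$, every child has weight at least $3$.

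Since $2/1.4\le0.72k\lambda^2$ and $\frac23\Gamma^2\le0.72k$, the parent terms total at most
$$\varepsilon\big(\tfrac2{1.4}\|v_s\|^2+\tfrac23\Gamma^2\|U_s\|^2\big)\le0.72\,\varepsilon .$$

*Paths with $m=0$.* On the two edges of $v$ joining $j=\pm1$ to $j=\pm3$, use the same inequality with $d_*=4.8$ and $\alpha=A$ or $B$. On all other edges, bound twice the product of the two moduli by the sum of their squares.

After adding $N$, the coefficient of $|\hat v(0,\pm3)|^2$ is $4.8/\varepsilon+2\le5.6/\varepsilon$. The coefficient of each other $|\hat v(0,j)|^2$ with $j\ne\pm1$ is $3\le1.4/\varepsilon$. The coefficient of $|\hat U(0,j)|^2$ is at most $3\Gamma\le2.2/\varepsilon$.

Summing over all paths proves (11). ∎

Apply the lemma to $v=w$, with $d(\xi)=q_\xi-1$ for $\xi\ne0$ and $d(0)=1.4$. Condition (9) follows from (6) and $|\psi_s|\le L|w_s|$. By (7), $P\le0.176$. Write $A_0,B_0$ for the corresponding values of $A,B$. Taking $\varepsilon=0.4$ in (11) and using (8) and (10), we get
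$$(A_0-B_0)^2\ge\tfrac{11}{12}\cdot0.974-0.7544>0.372^2 .$$

Orient $E$ so that $A_0\ge B_0$. Since
$$A_0^2+B_0^2\ge0.974-0.82\cdot0.176>0.8^2+0.428^2,$$
we conclude that
$$A_0-B_0\ge0.372,\qquad A_0\ge0.8.\tag{12}$$

## 4. Proof of Proposition 4

### Step 1. A change of angular variable

The term $q(\psi)$ in (5) removes at most a fraction $L^2$ of the radial energy of $w$. We compensate by stretching the angle. Write $w=\rho e^{i(t+\theta)}$, and define
$$v=\rho e^{i(t+\Theta)},\qquad\text{where }\ \theta=\Theta-\mu\sin\Theta .$$
Then $v$ is Lipschitz, and
$$|v-w|\le\mu\rho|\sin\Theta|\le0.122 .$$
Put $\kappa=d\theta/d\Theta=1-\mu\cos\Theta\in[\lambda,1.1]$. The computations below take place where $w\ne0$. On $\{w=0\}$, the derivatives of $w,v,\rho,\psi$ vanish almost everywhere.

We have $|w_s|^2-\psi_s^2\ge\lambda^2|v_s|^2$, so $v$ satisfies (9). We also have $|w_s|\le1.1|v_s|$.

As we rotate the identification $E\cong\mathbb C$, the number $\hat w(0,1)$ traverses a circle of radius $A_0\ge0.8$. The number $\hat v(0,1)$ varies continuously and stays within $0.122$ of it. So we can choose the identification to make $\hat v(0,1)$ real and positive.

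From now on $A$ and $B$ refer to $v$. By (12) and Bessel's inequality,
$$A\ge\tfrac23,\qquad A-B\ge0.372-0.122\sqrt2>0.199,\qquad B\le0.8A.\tag{13}$$
For the last claim, $B>0.8A$ would give $1.64A^2<1.591$, and then $A-B<0.2A<0.197$.

### Step 2. The energy inequality for $v$

Let $\Xi=\rho e^{i\Theta}$. Using $q(\psi)\le L^2q(\rho)$ and $q(\Theta)\ge(\partial\Theta)^2$, and completing a square, we obtain
$$\begin{aligned}q(w)-|w|^2-q(\psi)&\ge\lambda^2q(\rho)+\rho^2\big(\kappa^2q(\Theta)+2\kappa\,\partial\Theta\big)\\&\ge\lambda^2q(\Xi)+2\lambda\operatorname{Im}(\bar\Xi\,\partial\Xi)-\rho^2\,\frac{\kappa-\lambda}{\kappa+\lambda}.\end{aligned}$$
The first two terms in the last line have mean $\sum\sigma(\xi)|\hat v(\xi)|^2$, where
$$\sigma(\xi)=\lambda^2(q_\xi-1)-2\lambda\mu(1-\nu).$$

Put $Z=\langle\rho(1-\cos\Theta)\rangle$. Since $\mu\le L^2/1.9$ and $\hat w(0)=0$,
$$\Big\langle\rho^2\frac{\kappa-\lambda}{\kappa+\lambda}\Big\rangle\le\frac{1.262\,\mu}{2\lambda}Z\le0.4L^2Z,\qquad3|\hat v(0)|^2\le6\cdot1.262\,\mu^2Z\le0.4L^2Z .$$
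Also $\|v-e^{it}\|^2=\langle(\rho-1)^2\rangle+2Z$. So (5) and Lemma 5(3) give
$$D_U+\eta+\sum\sigma(\xi)|\hat v(\xi)|^2+3|\hat v(0)|^2\le\langle\delta\rangle+0.8L^2Z\le c\,\|v-e^{it}\|^2.\tag{14}$$

Set $d(\xi)=\sigma(\xi)-c$ for $\xi\ne0$, and $d(0)=\sigma(0)+3-c\ge1.84$. We check that $d$ is admissible. Since $2\lambda\mu\le L^2$, for $\xi\ne0$ we have
$$d(\xi)\ge\lambda^2(Q-1+\gamma m^2)-L^2\big(\tfrac{28}{15}+|\nu|\big).$$

- If $Q=1$ and $m\ne0$, then $|\nu|=\frac12$. So $d\ge(\frac{40}{49}-0.23\cdot\frac{71}{30})\gamma\ge\gamma/4$.
- If $Q\ge3$, then $\frac{28}{15}+\sqrt Q\le1.8(Q-1)$. So $d\ge(1-2.8L^2)(Q-1)+0.8\gamma m^2$. This is at least $\gamma m^2/4$, and it is at least $1.45$ if $Q\ge4$. If $Q=3$, then $m\ne0$, and it is at least $2-0.5\gamma\ge1.6$.
- Finally, $d(0,\pm3)\ge8-\frac{193}{15}L^2>5.6$.

Let $P$ and $N$ be as in Lemma 6 for this $v$ and $d$. Put $M=c(A-1)^2$. We have $\sigma(0,1)=0$, $\sigma(0,-1)=-4\lambda\mu$ and $4\lambda\mu+c\le0.51$. Also $c\le0.8\,d(\xi)$ for every $\xi\ne(0,\pm1)$. Therefore (14) gives
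$$P+\eta\le0.51B^2+M,\qquad\langle\delta\rangle\le M+0.16B^2+0.8P.\tag{15}$$

### Step 3. The term $M$

*Case I: $A\le1$.* Since $A\ge\frac23$, we have $M\le0.032(1-A^2)$. By (10), (15) and $N\le0.82P$,
$$M\le0.032\,(1.16B^2+1.62P+M).$$
Substituting $P\le0.51B^2+M$ gives $M\le0.07B^2$. Hence $P+\eta\le0.58B^2$.

*Case II: $A>1$ and $Y\le3$.* We have $\gamma(\|U_s\|^2-\|U\|^2)\le D_U$ and $\gamma\|v_s\|^2\le4(P-D_U)$. So (6) gives $I\le\|U\|^2+4.84P/\gamma$. Since $Y=k$, we also have $\Gamma(1/k-I)\le\eta$. By (4),
$$A^2-1\le\Gamma\big(1/k-\|U\|^2\big)\le4.84\,\Gamma P/\gamma+\eta .$$
As $A\le1.262$, it follows that
$$M\le0.116\,c\,(A^2-1)\le0.203\,(P+\eta).$$
Hence $P+\eta\le0.64B^2$ and $M\le0.13B^2$.

In both cases (15) gives $\langle\delta\rangle\le0.81B^2$. Taking the geometric mean of the two bounds in (8),
$$\delta_2\le\min(0.105B,\ 0.0132).\tag{16}$$

### Step 4. Conclusion

Suppose that $B>0$ and $P\le pB^2$, with $p\in[0.51,0.64]$. Put $S=\sqrt{A^2+N}$. Apply (11) with $\varepsilon=B/(2A)\le0.4$, and multiply by $2A/B\ge2.5$. This yields
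$$4-4p-\frac1{4.8}\le\frac{0.72}{S^2}+\frac{B^2}{4.8S^2}+\frac{4\delta_2}{BS}.\tag{17}$$

By (10) and (13), we have $S^2+B^2\ge0.974$, $B\le S-0.199$ and $B\le0.8S$. Hence $S\ge0.79$, and $S\ge0.9$ if $B\le0.4$. Using (16), we obtain the following bounds for the two sides of (17).

| Case | $p$ | $S$ at least | Left side | Right side |
|---|---|---|---|---|
| I, $B\le0.4$ | $0.58$ | $0.9$ | $>1.47$ | $<1.40$ |
| I, $B\ge0.4$ | $0.58$ | $0.79$ | $>1.47$ | $<1.46$ |
| II, $B\le0.4$ | $0.64$ | $1$ | $>1.23$ | $<1.18$ |
| II, $B\ge0.4$ | $0.64$ | $1$ | $>1.23$ | $<0.99$ |

Each row contradicts (17). So in Cases I and II we have $B=0$, and then $P=\eta=M=0$ by Step 3. Thus $v=e^{it}$, $\rho\equiv1$ and $X\equiv r$.

The remaining case is $A>1$ and $Y>3$. Here $M\le0.16\cdot0.262^2<0.011$. If $\eta>0.013$, then (15) gives $P\le0.51B^2$ and $B>0.06$. With $p=0.51$, the left side of (17) exceeds $1.75$. By (8), the right side is at most $0.72+0.134+0.88<1.74$. So $\eta\le0.013$. ∎

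## 5. Proof of Theorem 2(b)

The auxiliary notation in this section is independent of §§2–4.

Suppose first that $y\le9/\pi$. If $Y\le3$, then $\frac34\le y^2\le\frac{13}4$, and (2) gives $V_c\ge4\pi^2y/(y^2+1)>5\pi$. If $Y>3$, then $y>\sqrt3$, and Theorem 2(a) gives $V_c\ge4.88\pi^2y/(y^2+1.8)>4.3\pi$. So assume $y\ge9/\pi$.

Use the conformal coordinate $\theta+iz=s+\tau t$. Now $\langle\cdot\rangle$ denotes the mean over $\theta\in\mathbb R/2\pi\mathbb Z$ at fixed $z$. For a Möbius image $G$ of $f$, put
$$C(z)=\langle G\rangle=(p,1-\omega)\in\mathbb R^n\times\mathbb R,\qquad h=\sqrt{1-|C|^2}>0,\qquad e=\langle|G_\theta|^2\rangle=\langle|G_z|^2\rangle .$$
These functions have period $2\pi y\ge18$. The area of $G$ is $2\pi\int e\,dz$ over one period. Since $h^2=\langle|G-C|^2\rangle$, the Wirtinger and Cauchy–Schwarz inequalities give, as in [NW, Proposition 2.2],
$$e\ge h^2,\qquad e\ge|p'|^2+\omega'^2+h'^2.\tag{18}$$

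**Lemma 7.** *One can choose $G$ and the origin of $z$ so that $p(0)=0$, $\omega(0)=\frac54$, and $h^2\ge\omega^2/3$ for all $z$.*

*Proof.* Let $F:T_\tau\to\mathbb R^n$ be the stereographic projection of $f$ from a point outside its image. For $c\in\mathbb R^n$ and $R>0$, put
$$N_{c,R}=R^2+|F-c|^2,\qquad G_{c,R}=\big(2R(F-c),\ |F-c|^2-R^2\big)/N_{c,R}.$$
At fixed $z$, let $\bar F$ and $H>0$ be the mean and variance of $F$ for the probability measure proportional to $d\theta/N_{c,R}$. For $G=G_{c,R}$, direct computation gives
$$\omega=\Big\langle\frac{2R^2}{N_{c,R}}\Big\rangle=\frac{2R^2}{R^2+H+|\bar F-c|^2},\qquad p=\frac{\omega(\bar F-c)}R,\qquad h^2=\frac{\omega^2H}{R^2}.$$
Call $(z,c,R)$ *centred* if $p=0$ and $\omega=\frac54$. Equivalently, $\bar F=c$ and $H=\frac35R^2$.

The fibres of $F$ are countable. By compactness, there is $r_0>0$ such that each ball of radius $r_0$ contains at most half of each loop $F(\cdot,z)$, measured in $\theta$. Hence, for each $z$, the function $\langle\log N_{c,R}\rangle-\frac54\log R$ tends to $+\infty$ as $(c,R)$ leaves compact sets. Its minimum point is centred.

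The centred triples form a compact set, with $z$ taken modulo its period. Indeed, $\bar F$ and $H$ are bounded, and $\frac54=\omega\le1+R^2/(R^2+r_0^2)$ bounds $R$ from below. Choose a centred triple with the smallest radius $R$. It suffices to prove that, for this $R$, we have $H\ge R^2/3$ for all $z$ and $c$.

Fix $z$ and $c$. Translate and rescale $\mathbb R^n$ so that $(z,0,1)$ is centred. By minimality, now $R\le1$. Suppose that $H<R^2/3$ at $(z,c,R)$. Put
$$u=N_{c,R}/N_{0,1},\qquad\alpha=\langle1/u\rangle,\qquad V=\langle G_{0,1}/u\rangle,\qquad C_0=\langle G_{0,1}\rangle=(0,-\tfrac14).$$
For every real $\lambda$, Cauchy–Schwarz gives
$$|V-\lambda C_0|^2\le\langle|1/u-\lambda|\rangle^2\le\alpha\big(\alpha-2\lambda+\lambda^2\langle u\rangle\big).$$
Taking the discriminant in $\lambda$,
$$(\alpha-V\cdot C_0)^2\le(\alpha^2-|V|^2)\big(\alpha\langle u\rangle-\tfrac1{16}\big).\tag{19}$$

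Put
$$\xi=|\bar F|^2,\qquad D=R^2+H+|\bar F-c|^2,\qquad K=(R^2+\tfrac35+|c|^2)/D .$$
Then $\alpha=(1+\xi+H)/D$, $V=(2\bar F,\xi+H-1)/D$ and $\langle u\rangle=\frac58KD$. So (19) becomes
$$8HK\ge1+5H+5\xi+\frac{4(1+H)}{5(1+H+\xi)}\ge1.8+5H+4.2\xi .$$
Since $H<\frac13$, this implies
$$K\ge1.3+1.5\xi,\qquad H(4K-3)-\tfrac35\ge\tfrac2{15}+2.1\xi .$$

On the other hand, $|c|^2\le K|\bar F-c|^2+\frac K{K-1}\xi$. With the definition of $K$ and $R^2>3H$, this gives
$$\frac K{K-1}\,\xi\ge(K-1)R^2+KH-\tfrac35\ge H(4K-3)-\tfrac35 .$$
Combining these inequalities,
$$\xi(1.3+1.5\xi)\ge(0.3+1.5\xi)(\tfrac2{15}+2.1\xi).$$
That is, $1.65\xi^2-0.47\xi+0.04\le0$. This quadratic has negative discriminant, a contradiction. ∎

Fix $G$ as in Lemma 7. On $[0,9]$ define
$$u=4+z^2,\qquad a=\frac12\Big(1-\frac{u^2}{85^2}\Big),\qquad V=\frac13\Big(1-a-\frac8u\Big).$$
Then $a\ge0$, $a(9)=0$, $1-a-2/u\ge0$ and $(a/u^2)'=-2z/u^3$.

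For a scalar or vector function $g$, integration by parts gives
$$\mathcal Q(g):=\int_0^9\Big(a|g'|^2+\frac{6V}u|g|^2\Big)dz=\int_0^9\Big(\frac a{u^2}|(ug)'|^2-\frac2u|g|^2\Big)dz.\tag{20}$$
In particular, $\mathcal Q(h)+\int_0^92h^2/u\,dz\ge0$. Since $p(0)=0$, a second integration by parts gives
$$\mathcal Q(p)=\int_0^9\frac{az^2}{u^2}\,|(up/z)'|^2dz\ge0 .$$

By (18) and Lemma 7,
$$e\ge a(|p'|^2+h'^2+\omega'^2)+\frac2uh^2+\frac13\Big(1-a-\frac2u\Big)\omega^2 .$$
Integrate, and use the two inequalities for $\mathcal Q$ together with $|p|^2+h^2=2\omega-\omega^2$. This gives
$$\int_0^9e\,dz\ge\mathcal Q(\omega)+\int_0^9\Big[\Big(V+\frac2u\Big)\omega^2-\frac{12V}u\,\omega\Big]dz .$$
Write $u\omega=6-\chi$, so that $\chi(0)=1$. By (20) and the identity $-36V/u^2=12/u^2+12(za/u^2)'$,
$$\int_0^9e\,dz\ge\int_0^9\frac{12}{u^2}\,dz+\int_0^9\frac{a\chi'^2+V\chi^2}{u^2}\,dz.\tag{21}$$
The first integral equals $\frac34\arctan\frac92+\frac{27}{170}>1.172$. We claim that the second is at least $-3/32$.

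We have $V\ge(z^2-12)/(6u)$, so the integrand is nonnegative for $z\ge\sqrt{12}$. On $[0,\sqrt{12}]$, consider the positive, increasing, concave function
$$\phi=1+3z-\tfrac35z^2+\tfrac1{120}z^4 .$$
It satisfies $\phi\ge4.8-2.1/z^2$ for $z>0$, as the following cases show.

- For $z\le0.7$, the right side is below $1$. On $[0.7,0.8]$, it is below $2<\phi(0.7)$.
- On $[0.8,2.2]$, concavity gives $\phi\ge2+1.25z$, and AM–GM gives $1.25z+2.1/z^2>2.8$.
- For $z\ge2.2$, we have $\phi>4.8$.

Consequently
$$2u^3\Big(\frac{a\phi'}{u^2}\Big)'+4\phi=-0.8+1.6z^2+\frac{u^3(16-u)}{72250}\le-0.7+1.6z^2\le\frac{z^2\phi}3 .$$
Thus $(a\phi'/u^2)'\le V\phi/u^2$. Using $\chi'^2\ge\phi'\,(\chi^2/\phi)'$ and integrating by parts,
$$\int_0^{\sqrt{12}}\frac{a\chi'^2+V\chi^2}{u^2}\,dz\ge\Big[\frac{a\phi'\chi^2}{u^2\phi}\Big]_0^{\sqrt{12}}\ge-\frac3{32}.$$
This proves the claim.

So (21) gives $\int_0^9e\,dz>1.078$. The same argument applies on $[-9,0]$. Hence
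$$V_c(f)\ge\operatorname{Area}(G)>4.312\,\pi$$
for every $f$, which proves Theorem 2(b). ∎
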